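\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\reals}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\amin}{\alpha_{\min}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Extremal algebraic connectivity for given degrees]{The Complexity of
Extremal Algebraic Connectivity for Trees with Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A tree of minimum algebraic connectivity for its degree sequence is a
  caterpillar whose degrees are monotone on both nodal domains of the Fiedler
  vector. B{\i}y{\i}ko\u{g}lu and Leydold asked how the degrees must be
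  divided between the two domains. We show that finding this division is
  NP-hard when the non-pendant degrees are given in binary. On the other
  hand, all minimizing trees on $n$ vertices can be listed exactly in time
  $n^{O(\log n)}$. Thus the problem is not strongly NP-hard, unless all of NP
  can be solved in quasi-polynomial time. In contrast, maximizing the
  algebraic connectivity for a given degree sequence is strongly NP-hard,
  already for trees.
\end{abstract}

\maketitle


\section{Introduction}

Many extremal problems for trees with prescribed degrees have a solution that
can be written down once the degrees are sorted. A breadth-first tree with
decreasing degrees maximizes the spectral radius of the adjacency matrix
\cite{BL08} and of the Laplacian \cite{Zhang}. Extremal graphs for the
algebraic connectivity, the second smallest Laplacian eigenvalue
\cite{Fiedler}, are harder to find. Minimizers are known for trees of given
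order and diameter \cite{FK}. For regular graphs and graphs of given minimum
degree see the recent work of Abdi and Ghorbani \cite{AG}.

For trees with a given degree sequence, B{\i}y{\i}ko\u{g}lu and Leydold
\cite{BL09} proved that every minimizer is a caterpillar, and that its degrees
increase weakly in both directions from the place where the Fiedler vector
changes sign. This determines the tree once one knows which degrees go to
which side. They posed the choice of sides as an open problem and reported
that their experiments showed no general pattern. To our knowledge the best
exact method so far is to try all divisions, of which there can be
$2^{\Theta(\sqrt n)}$ for trees on $n$ vertices.

The same difficulty arises for trees of maximum Wiener index. There it was
resolved by \c{C}ela, Schmuck, Wimer and Woeginger \cite{CSWW} with a dynamic
program that remembers only the number of vertices placed on each side. An
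eigenvalue depends on the whole order of the degrees already placed. Rounding
this information gives only an approximate solution.

In this article we study the exact problem. We show that no efficiently
computable rule produces the optimal division from the digits of the degrees,
unless $\mathrm{P}=\mathrm{NP}$. We also show that only $n^{O(\log n)}$
divisions survive a suitable rounding, which gives an exact algorithm. The
maximization problem is treated at the end.


\section{Algebraic connectivity and minimizing caterpillars}

The \emph{Laplacian} $L(G)$ of a graph $G$ is the diagonal matrix of its
degrees minus its adjacency matrix. Its second smallest eigenvalue $\alpha(G)$
is the \emph{algebraic connectivity}, and a corresponding eigenvector is a
\emph{Fiedler vector}.

Let $\pi$ be the degree sequence of a tree on $n$ vertices, and let
$D_1\geq\dots\geq D_k\geq2$ be its entries different from $1$. They determine
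$\pi$, since $n=2+\sum_t(D_t-1)$. We always assume $k\geq 2$, and hence
$n\geq4$; otherwise there is only one tree. We write $\mathcal T_\pi$ for the
class of trees with degree sequence $\pi$ and put
\[
  \amin=\amin(\pi)=\min\{\alpha(T)\colon T\in\mathcal T_\pi\}.
\]

\begin{definition}
  An \emph{arrangement} is an ordering $d=(d_1,\dots,d_k)$ of
  $D_1,\dots,D_k$. The \emph{caterpillar} $C(d)\in\mathcal T_\pi$ consists of
  a path with vertices $1,\dots,k$, its \emph{spine}, and $\ell_i$ leaves
  attached to vertex $i$. Here $\ell_i=d_i-1$ for $i\in\{1,k\}$ and
  $\ell_i=d_i-2$ otherwise.
\end{definition}

\begin{proposition}[{\cite[Thm.~1]{BL09}}]
  \label{prop:BL}
  Every $T\in\mathcal T_\pi$ with $\alpha(T)=\amin$ is a caterpillar. On the
  part of the spine where a Fiedler vector is non-negative, and on the part
  where it is non-positive, the degrees are monotone, with their minimum next
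  to the change of sign.
\end{proposition}

\begin{problem}[{\cite[Remark~1]{BL09}}]
  Given $\pi$, determine a division of $D_1,\dots,D_k$ between these two parts
  that yields a tree of minimum algebraic connectivity.
\end{problem}

There are two natural ways to present $\pi$. The \emph{short form} lists
$D_1,\dots,D_k$ in binary. The \emph{long form} lists all $n$ degrees, which
amounts to writing the $D_t$ in unary.

\begin{thm}
  \label{thm:hard}
  Given $\pi$ in short form and a rational number $\lambda$, it is NP-complete
  to decide whether $\amin(\pi)\leq\lambda$. Finding an optimal division is
  NP-hard.
\end{thm}

\begin{thm}
  \label{thm:algorithm}
  All trees of minimum algebraic connectivity in $\mathcal T_\pi$ can be
  listed by a deterministic algorithm in time $n^{O(\log n)}$.
\end{thm}

\begin{cor}
  For $\pi$ in long form the decision problem of Theorem~\ref{thm:hard} is not
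  NP-hard, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
\end{cor}

We do not know whether the exponent $O(\log n)$ in
Theorem~\ref{thm:algorithm} can be replaced by a constant.


\section{Proof of the Theorems}

A tree with $n$ vertices and diameter $\delta$ satisfies
$2-2\cos\frac{\pi}{n}\leq\alpha\leq2-2\cos\frac{\pi}{\delta+1}$, see
\cite{Fiedler,GMS}. Our trees have $\delta\geq3$, so
\begin{equation}
  \label{eq:range}
  4/n^2\leq\alpha(T)<2/3 .
\end{equation}

Let $L$ be the Laplacian of the path on $k$ vertices. For $f\in\reals^k$ and a
vector $m$ of positive \emph{masses} with sum $M$ put
\begin{gather*}
  E(f)=\sum_{i<k}(f_i-f_{i+1})^2,\\
  V_m(f)=\min_{c\in\reals}\sum_i m_i(f_i-c)^2
        =\sum_i m_if_i^2-\frac{\langle m,f\rangle^2}{M}.
\end{gather*}
Let $R(m)$ be the maximum of $V_m(f)/E(f)$ over all non-constant $f$. It is
monotone in $m$ and homogeneous of degree one, and $1/R(m)$ is the second
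smallest eigenvalue $\gamma$ of the problem $Lf=\gamma\diag(m)f$. For an
arrangement $d$ and $0<\lambda<1$ we define the masses
\[
  m_i(d,\lambda)=1+\frac{\ell_i}{1-\lambda}.
\]
Their sum $M$ does not depend on $d$, and $M\leq3n$ if $\lambda\leq2/3$.

\begin{lemma}
  \label{lem:string}
  The numbers $\alpha(C(d))-\lambda$ and $1/R(m(d,\lambda))-\lambda$ have the
  same sign. For rational $\lambda$ this sign can be computed in time
  polynomial in the binary length of $d$ and $\lambda$. If
  $\lambda=\alpha(C(d))$, then the restriction $f$ of a Fiedler vector to the
  spine satisfies $Lf=\lambda\diag(m(d,\lambda))f$, changes sign exactly once,
  and has $f_1f_k<0$.
\end{lemma}
\begin{proof}
  The block of $L(C(d))-\lambda I$ that belongs to the leaves is the positive
  definite matrix $(1-\lambda)I$. Its Schur complement is
  $L-\lambda\diag(m(d,\lambda))$. Hence this $k\times k$ matrix has as many
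  negative and as many zero eigenvalues as $L(C(d))-\lambda I$, and these
  numbers can be found by symmetric Gaussian elimination. This proves the
  first two statements and the equation for $f$. The rest is the oscillation
  theorem for the second eigenvector of a Jacobi matrix \cite{GK}.
\end{proof}

The next two lemmas prepare the proof of Theorem~\ref{thm:hard}. The first one
evaluates $R$ when almost all of the mass sits at the two ends of the path.

\begin{lemma}[Expansion]
  \label{lem:expansion}
  Index a path by $x=-N,\dots,N$. Let $\mu_{\pm N}=1$ and $\mu_x=\tau w_x>0$
  for $|x|<N$. With all sums taken over $|x|,|x'|<N$, put $z_x=xw_x$ and
  \[
    W=\sum w_x,\qquad S=\sum x^2w_x,\qquad U=\sum|x-x'|\,z_xz_{x'} .
  \]
  If $\kappa=\tau NW\leq1/10$, then, with an absolute implied constant,
  \[
    R(\mu)=N+\frac{\tau S}{2N}
    -\frac{\tau^2}{4N^2}\Bigl(U+\frac{S^2}{N}\Bigr)+O(\kappa^3).
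  \]
\end{lemma}
\begin{proof}
  We may restrict $f$ to the space $\{f_N+f_{-N}=0\}$, on which $E$ is an
  inner product and $f_x^2\leq NE(f)$. The vector $e_x=x/\sqrt{2N}$ has norm
  one, and $e^\perp$ consists of the vectors that vanish at $\pm N$. We have
  $V_\mu(f)=N\,E(e,f)^2+P(f,f)$, where
  \[
    P(f,f)=\tau\sum w_xf_x^2-\frac{\tau^2\langle w,f\rangle^2}{2+\tau W}.
  \]
  The form $P$ has norm at most $\kappa$. Let $\beta$ be the norm of the
  functional $P(e,\cdot)$ on $e^\perp$. Taking the Schur complement with
  respect to $e^\perp$ in the equation for the largest eigenvalue gives
  \[
    R(\mu)=N+P(e,e)+\beta^2/N+O(\kappa^3).
  \]
  Here
  \[
    P(e,e)=\frac{\tau S}{2N}-\frac{\tau^2}{4N}\Bigl(\sum z_x\Bigr)^2
    +O(\kappa^3).
  \]
  The functional $P(e,\cdot)$ differs from
  $\tau\langle z,\cdot\rangle/\sqrt{2N}$ by $O(\kappa^2)$ in norm. The Green
  function of the path with Dirichlet conditions at $\pm N$ is
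  $\frac N2-\frac{|x-x'|}{2}-\frac{xx'}{2N}$. Hence
  \[
    \beta^2=\frac{\tau^2}{2N}
    \Bigl(\frac N2\Bigl(\sum z_x\Bigr)^2-\frac U2-\frac{S^2}{2N}\Bigr)
    +O(\kappa^3).
  \]
  The terms containing $\sum z_x$ cancel, and the formula follows.
\end{proof}

The second-order term will lead to the quadratic form
\[
  Q(y)=\sum_{j,l=1}^{N-1}\max(j,l)\,y_jy_l ,
\]
where the numbers $|y_j|$ are given and the signs are free. Minimizing $Q$ is a
half-product problem in the sense of Badics and Boros \cite{BB}, and it is
related to the completion time variance problem, which Kubiak \cite{Kubiak}
proved NP-hard. Our coefficients are of a special form, so we give a direct
reduction from the NP-complete problem \textsc{Partition} \cite{GJ}: given
positive integers $a_1,\dots,a_r$, are there signs $\varepsilon_i=\pm1$ with
$\sum\varepsilon_ia_i=0$?

\begin{lemma}
  \label{lem:signs}
  From an instance of \textsc{Partition} one can compute in polynomial time
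  integers $N=303r+2$, $Q_0$ and $h_1,\dots,h_{N-1}\geq0$, not all $h_j$ zero,
  with $j\mid h_j$ and the following property. The minimum of $Q(y)$ over all
  $y$ with $|y_j|=h_j$ equals $Q_0$ if the instance is solvable, and is at
  least $Q_0+4$ otherwise.
\end{lemma}
\begin{proof}
  Multiply all $a_i$ by $N!$. Put $A=\sum a_i$, $B_i=100^iNA$ and
  $x_i=300r+3i$. Let $y^{(i)}$ have the entries
  \[
    B_i+x_ia_i,\qquad -2B_i,\qquad B_i-(x_i-2)a_i
  \]
  on the triple $x_i-1,x_i,x_i+1$, and zeros elsewhere. Define
  $h_j=\sum_i|y^{(i)}_j|$ and $Q_0=\sum_i\bigl(Q(y^{(i)})-4a_i^2\bigr)$.

  Write $u(y)=\sum y_j$ and $v(y)=\sum jy_j$. Then
  $u(y^{(i)})=v(y^{(i)})=2a_i$. If the support of $y'$ lies to the left of the
  support of $y''$, then $Q(y'+y'')=Q(y')+Q(y'')+2u(y')v(y'')$. So for every
  index set $I$,
  \begin{equation}
    \label{eq:good}
    Q\Bigl(\sum_{i\in I}\varepsilon_iy^{(i)}\Bigr)
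    =\sum_{i\in I}\bigl(Q(y^{(i)})-4a_i^2\bigr)
    +4\Bigl(\sum_{i\in I}\varepsilon_ia_i\Bigr)^2 .
  \end{equation}
  It remains to show $Q(y)\geq Q_0+4$ when $y$ is not of the form
  $\sum_{i=1}^r\varepsilon_iy^{(i)}$.

  Let $i$ be the last triple on which $y$ differs from both $y^{(i)}$ and
  $-y^{(i)}$. Write $y=y'+y''$, where $y'$ is the restriction of $y$ to the
  first $i$ triples. Then $\|y'\|_1\leq5B_i$. The sum of $y$ over the $i$-th
  triple has modulus at least $2B_i-2NA$, and the earlier triples contribute
  at most $B_i/20$. Thus $|u(y')|\geq B_i$. Every vector $t$ supported on the
  triples satisfies $|Q(t)-300r\,u(t)^2|\leq4r\|t\|_1^2$. Therefore
  \[
    Q(y')\geq200rB_i^2,\qquad
    \sum_{j\leq i}Q(y^{(j)})\leq1200rA^2+100rB_i^2\leq(100r+1)B_i^2 .
  \]
  Moreover $2|u(y')v(y'')|\leq20AB_i\leq B_i^2$. Applying \eqref{eq:good} to
  $y''$ we obtain $Q(y)-Q_0\geq(100r-2)B_i^2\geq4$.
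\end{proof}

We turn to the tools for Theorem~\ref{thm:algorithm}. Put
\[
  \eta=n^{-30},\qquad\rho=n^{-27},\qquad b=\lceil30\log_2n\rceil .
\]
A \emph{level} is a multiple of $\eta$ in $[n^{-2},2/3]$.

\begin{definition}
  A \emph{certificate} at level $\lambda$ is a pair of an arrangement $d$ and
  a vector $f\in[-1,1]^k$, with entries in $\eta\mathbb Z$, such that
  \begin{enumerate}[(C1)]
  \item for some $1\leq p_0<k$ we have $d_1\geq\dots\geq d_{p_0}$,
    $d_{p_0+1}\leq\dots\leq d_k$ and $f_{p_0}\geq0\geq f_{p_0+1}$;
  \item $f_i-f_{i+1}\geq n^{-3}$ for all $i<k$;
  \item $|(Lf)_i-\lambda\,m_i(d,\lambda)f_i|\leq\rho$ for all $i$.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem:certificate}
  If $\alpha(C(d))=\amin$, then $d$ has a certificate at the level
  $\lambda_0=\eta\lfloor\amin/\eta\rfloor$.
\end{lemma}
\begin{proof}
  By \eqref{eq:range}, $\lambda_0$ is a level. Write $\alpha=\amin$ and
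  $m=m(d,\alpha)$. Take $f$ as in Lemma~\ref{lem:string}, with $f_1>0$ and
  $\max|f_i|=1$. Then (C1) holds by Proposition~\ref{prop:BL}. Summing the
  eigenvalue equation gives
  \[
    f_i-f_{i+1}=\alpha\sum_{j\leq i}m_jf_j=-\alpha\sum_{j>i}m_jf_j
    \geq\alpha\min(f_1,|f_k|).
  \]
  In particular $f$ is decreasing. The sums of $m_j|f_j|$ over the positive
  and over the negative entries are equal, and hence both at least $1$. So
  $\min(f_1,|f_k|)\geq1/M$ and $f_i-f_{i+1}\geq4/(3n^3)$.

  Now round $f$ to the nearest multiples of $\eta$. This preserves (C1) and
  (C2). The derivative of $\lambda\,m_i(d,\lambda)$ is
  $1+\ell_i/(1-\lambda)^2\leq9n$. Thus the error in (C3) is at most
  $2\eta+n\eta+9n\eta\leq\rho$.
\end{proof}

The certificates at a fixed level are described by an acyclic digraph of
polynomial size. As in \cite{CSWW}, we place $D_1,D_2,\dots$ in this order,
each at the leftmost or the rightmost free position. Put $f_0=f_1$ and
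$f_{k+1}=f_k$, so that $(Lf)_i=2f_i-f_{i-1}-f_{i+1}$ for all $i$.

A \emph{state} is a tuple $(p,q;x,x';y,y')$ with integers $p,q\geq0$,
$p+q\leq k$, and $x,x',y,y'\in[-1,1]\cap\eta\mathbb Z$. It records that $p$
positions are filled on the left and $q$ on the right, and that
$(x,x')=(f_p,f_{p+1})$ and $(y,y')=(f_{k+1-q},f_{k-q})$. There are $n^{O(1)}$
states. A \emph{left arc} leads from this state to $(p+1,q;x',x'';y,y')$ and
puts $D_{p+q+1}$ at position $p+1$. It is present if $x'\geq0$,
$x'-x''\geq n^{-3}$, and (C3) holds at position $p+1$. \emph{Right arcs} are
defined in the same way, with the signs reversed. A \emph{run} is a directed
path from a state with $p=q=0$, $x=x'$, $y=y'$ to a state with $p+q=k$,
$p,q\geq1$, $(x,x')=(y',y)$. Every run gives a certificate. Conversely, every
certificate comes from a run, obtained by merging the two monotone lists in
(C1).

\begin{definition}
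  The \emph{filling} of a directed path is the assignment of degrees to
  positions made by its arcs. A pair of states $(s,s')$ is a \emph{fork} if
  there are two paths from $s$ to $s'$ with different fillings.
\end{definition}

The next lemma is the main step. We move pendant edges along the spine and keep
the old vector as a test function, as in the shifting arguments of
\cite{BL07,BL09}. A single move changes $\langle m,f\rangle$ and need not lower
the eigenvalue. With many forks we can combine moves for which these changes
cancel. We then apply them in opposite directions to two caterpillars, and one
of the two improves.

\begin{lemma}[Exchange]
  \label{lem:exchange}
  At a level $\lambda\leq\amin$, no run passes through states
  $s_0,\dots,s_{b+1}$ such that all pairs $(s_{j-1},s_j)$ are forks.
\end{lemma}
\begin{proof}
  Suppose there is such a run. We may replace its part between $s_{j-1}$ and
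  $s_j$ by any other path, independently for $j=1,\dots,b$, and still have a
  run. A fork fills at least one position on each side. Applying this to the
  last fork, (C1) and (C2) show that in all of these runs
  \begin{equation}
    \label{eq:away}
    |f_i|\geq n^{-3}\quad\text{at every position $i$ filled before $s_b$.}
  \end{equation}

  \emph{Step 1: one move for each fork.}
  Fix $j\leq b$ and two paths from $s_{j-1}$ to $s_j$ with different fillings.
  Cut them at all times at which they have the same value of $p$. On each of
  the resulting stretches they put the same multiset of degrees on the same
  set of positions. Consider the first stretch on which the fillings differ.
  One path, say $P_j^1$, has the larger value of $p$ at all times inside this
  stretch; call the other one $P_j^0$. Then $P_j^1$ reaches each left position
  of the stretch no later than $P_j^0$, and each right position no earlier.

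  Let $m^0,f^0$ be the masses and the vector of the run that uses all paths
  $P_j^0$, and define $m^1,f^1$ likewise. Let $\Delta^{(j)}$ be equal to
  $m^1-m^0$ on the positions of the chosen stretch and zero elsewhere. Degrees
  are placed in non-increasing order, so $\Delta^{(j)}\geq0$ on the left and
  $\Delta^{(j)}\leq0$ on the right. This vector is non-zero, its entries sum
  to zero, and its non-zero entries have modulus at least $1$. The supports
  for different $j$ are disjoint, so $\sum_j\|\Delta^{(j)}\|_1\leq2M\leq6n$.

  \emph{Step 2: a Sturm comparison.}
  We claim that for all $i$ and $j$,
  \begin{equation}
    \label{eq:sturm}
    \Delta^{(j)}_i\bigl((f^0_i)^2-(f^1_i)^2\bigr)
    \geq|\Delta^{(j)}_i|\bigl((f^0_i-f^1_i)^2-4n^8\rho\bigr).
  \end{equation}
  Let $p$ be the first entry of $s_{j-1}$ and $p'$ the last left position of
  the stretch. The vectors $f^0$ and $f^1$ agree at $p$ and $p+1$, and
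  $m^1_i\geq m^0_i$ for $p<i\leq p'$. Put
  $K_i=f^1_if^0_{i+1}-f^1_{i+1}f^0_i$. Then $K_p=0$, and for $p<i\leq p'$
  condition (C3) gives
  \[
    K_i-K_{i-1}\geq\lambda(m^1_i-m^0_i)f^0_if^1_i-2\rho\geq-2\rho .
  \]
  Together with \eqref{eq:away} this yields, for $p<i<p'$,
  \[
    \frac{f^0_{i+1}}{f^1_{i+1}}-\frac{f^0_i}{f^1_i}
    =\frac{K_i}{f^1_if^1_{i+1}}\geq-2n^7\rho .
  \]
  Hence $f^0_i\geq f^1_i-2n^8\rho$ for $p<i\leq p'$. Now \eqref{eq:sturm}
  follows on the left from
  \[
    (f^0_i)^2-(f^1_i)^2=(f^0_i-f^1_i)^2+2f^1_i(f^0_i-f^1_i).
  \]
  On the right we have $m^0_i\geq m^1_i$, and the same argument applies to
  $-f^0$ and $-f^1$ with their roles exchanged.

  \emph{Step 3: cancellation.}
  Let $\omega_j=\langle\Delta^{(j)},f^0+f^1\rangle$. The $2^b$ subset sums of
  $\omega_1,\dots,\omega_b$ lie in an interval of length $12n$. So there are
  $\sigma_j\in\{-1,0,1\}$, not all zero, with
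  \[
    \Bigl|\sum\sigma_j\omega_j\Bigr|\leq\frac{12n}{2^b-1}\leq\rho .
  \]
  Put $\Delta=\sum\sigma_j\Delta^{(j)}$. Let $m,f$ belong to the run that uses
  $P^1_j$ when $\sigma_j=-1$ and $P^0_j$ otherwise. Let $m',g$ belong to the
  run that uses $P^1_j$ when $\sigma_j=1$ and $P^0_j$ otherwise. Then
  $|\langle\Delta,f+g\rangle|\leq\rho$. By the Cauchy--Schwarz inequality and
  \eqref{eq:sturm},
  \begin{equation}
    \label{eq:CS}
    \frac{\langle\Delta,f-g\rangle^2}{2M}
    \leq\sum_i|\Delta_i|(f_i-g_i)^2
    \leq\sum_i\Delta_i(f_i^2-g_i^2)+24n^9\rho .
  \end{equation}

  Both $m+\Delta$ and $m'-\Delta$ are mass vectors of arrangements, since they
  arise by permuting degrees inside the stretches. Write
  $\Phi_\mu=E-\lambda V_\mu$. As $\lambda\leq\amin$, Lemma~\ref{lem:string}
  shows that $\Phi_{m+\Delta}$ and $\Phi_{m'-\Delta}$ are positive
  semidefinite.

  Let $\xi=Lf-\lambda\diag(m)f$. By (C3) we have
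  $|\langle\xi,f\rangle|\leq n\rho$ and
  $\lambda|\langle m,f\rangle|=|\sum\xi_i|\leq n\rho$. Using also
  $|\langle m,f\rangle|\leq M$ and $|\langle\Delta,f\rangle|\leq2M$ we find
  \[
  \begin{split}
    \Phi_{m+\Delta}(f)
    &=\langle\xi,f\rangle-\lambda\sum\Delta_if_i^2
      +\frac\lambda M\langle m+\Delta,f\rangle^2\\
    &\leq6n\rho-\lambda\sum\Delta_if_i^2
      +\frac\lambda M\langle\Delta,f\rangle^2 .
  \end{split}
  \]
  The same bound holds with $m',-\Delta,g$ in place of $m,\Delta,f$. We add
  the two bounds, use
  \[
    \langle\Delta,f\rangle^2+\langle\Delta,g\rangle^2
    =\tfrac12\langle\Delta,f+g\rangle^2+\tfrac12\langle\Delta,f-g\rangle^2,
  \]
  and apply \eqref{eq:CS}. This gives
  \begin{equation}
    \label{eq:small}
    \Phi_{m+\Delta}(f)+\Phi_{m'-\Delta}(g)
    \leq12n\rho+\rho^2+24n^9\rho\leq25n^{-18}.
  \end{equation}

  \emph{Step 4: the contradiction.}
  The matrix $F$ of $\Phi_{m+\Delta}$ satisfies $0\preceq F\preceq L\preceq4I$.
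  By \eqref{eq:small}, $\|Ff\|^2\leq4\langle Ff,f\rangle\leq100n^{-18}$. With
  $c=\langle m+\Delta,f\rangle/M$ we have
  \[
    (Ff)_i=\xi_i-\lambda\bigl(\Delta_if_i-c\,(m_i+\Delta_i)\bigr).
  \]
  Since $\lambda\geq n^{-2}$, it follows that
  $|\Delta_if_i-c(m_i+\Delta_i)|\leq11n^{-7}$ for all $i$. At a position of
  the last fork $\Delta_i=0$, so $|c|\leq11n^{-7}$. At a position with
  $\Delta_i\neq0$ we then get
  \[
    |f_i|\leq11n^{-7}(1+3n)\leq44n^{-6}<n^{-3},
  \]
  because $n\geq4$. This contradicts \eqref{eq:away}.
\end{proof}

To count arrangements we cut a run at its successive ambiguities, a device
familiar from the theory of finite automata (cf.\ \cite{WS}).

\begin{lemma}
  \label{lem:count}
  At a level $\lambda\leq\amin$ only $n^{O(\log n)}$ arrangements have a
  certificate, and they can be listed in time $n^{O(\log n)}$.
\end{lemma}
\begin{proof}
  Given a run, let $s_0$ be its first state. As long as possible, let $s_j$ be
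  the first state after $s_{j-1}$ on the run such that $(s_{j-1},s_j)$ is a
  fork. By Lemma~\ref{lem:exchange} this stops with $j\leq b$. Record the
  first state, the last state, and the arc of the run that enters $s_j$ for
  each $j\geq1$. Each remaining piece of the run joins two recorded states
  that do not form a fork. Hence the record determines the arrangement. There
  are $n^{O(b)}$ records.

  To list the arrangements, delete all states that lie on no run. Then
  compute, in order of increasing $p+q$, the set of fillings of all initial
  segments of runs that end in a given state. One fixed continuation from that
  state extends these fillings to distinct arrangements with certificates. So
  each of the sets has size $n^{O(b)}$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
  Go through the levels in increasing order. At each level list the
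  arrangements that have a certificate, and keep those with the smallest value
  of $\alpha(C(d))$ seen so far. These values are roots of integer polynomials
  of degree $n$ whose coefficients have polynomial length, so they can be
  compared exactly in polynomial time. Stop as soon as the next level exceeds
  the smallest value seen.

  No value is below $\amin$, so the algorithm reaches the level $\lambda_0$ of
  Lemma~\ref{lem:certificate}. There it finds every minimizing arrangement,
  and then it stops because $\lambda_0+\eta>\amin$. Thus it visits at most
  $n^{30}$ levels, and Lemma~\ref{lem:count} applies to each of them. By
  Proposition~\ref{prop:BL} it has found all minimizing trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  The problem is in NP by Proposition~\ref{prop:BL}, Lemma~\ref{lem:string}
  and \eqref{eq:range}. An optimal division gives an optimal arrangement by
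  sorting, and then Lemma~\ref{lem:string} decides whether
  $\amin\leq\lambda$. So it suffices to show that the decision problem is
  NP-hard.

  Take $N$, $Q_0$ and $h_j$ from Lemma~\ref{lem:signs}, and let $h=\max h_j$.
  As \emph{weights} we use the number $1$ and the $N-1$ pairs of integers
  $3jh\pm h_j/j$. All weights of a pair exceed $1$ and all weights of earlier
  pairs. Let $W$ be the sum of the weights, $Z=NW$ and $\tau=Z^{-c}$, where
  $c$ is a sufficiently large absolute integer constant. We distribute
  $k=2N+1$ masses over the positions $-N,\dots,N$: two unit masses, and a mass
  $\tau w$ for every weight $w$. There are three kinds of distributions $\mu$.

  (a) The unit masses are not both at the ends. Their distance is then at most
  $2N-1$. Taking the mean of $f$ at these two positions as the constant in the
  definition of $V_\mu(f)$ shows that $R(\mu)\leq N-\frac12+2\tau Z$.

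  (b) The unit masses are at the ends, the weight $1$ is at $0$, and the
  $j$-th pair is at $\pm j$ for all $j$. Then $w_{\pm j}=3jh\pm y_j/j$ with
  $|y_j|=h_j$, and every such $y$ occurs. The sum $S$ of
  Lemma~\ref{lem:expansion} has a value $S_0$ independent of $y$. We have
  $z_{\pm j}=\pm3j^2h+y_j$. The odd and the even part of $z$ are orthogonal
  for the form $U$, and $2|j-l|+2(j+l)=4\max(j,l)$. Hence $U=U_0+4Q(y)$, where
  $U_0$ is the contribution of the odd part and is independent of $y$.

  (c) The unit masses are at the ends, but the weights are not placed as in
  (b). Then $S\leq S_0-1$ by the rearrangement inequality.

  Define
  \[
    R^\ast=N+\frac{\tau S_0}{2N}
    -\frac{\tau^2}{4N^2}\Bigl(U_0+4Q_0+8+\frac{S_0^2}{N}\Bigr).
  \]
  The numbers $S$, $S_0$, $|U|$, $|U_0|$ and $|Q_0|$ are bounded by a fixed
  power of $Z$. So Lemma~\ref{lem:expansion} gives
  $R(\mu)-R^\ast\leq-\tau/(2N)+\tau^2Z^{O(1)}$ in case (c), and
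  \[
    R(\mu)-R^\ast=\frac{\tau^2}{N^2}\bigl(2+Q_0-Q(y)\bigr)+O(\tau^3Z^3)
  \]
  in case (b). For large $c$, Lemma~\ref{lem:signs} now yields
  \begin{equation}
    \label{eq:gap}
    \begin{aligned}
      \max_\mu R(\mu)&\geq R^\ast+\tau^2/N^2
        &&\text{if the instance is solvable,}\\
      \max_\mu R(\mu)&\leq R^\ast-\tau^2/N^2
        &&\text{otherwise.}
    \end{aligned}
  \end{equation}

  Finally let the non-pendant degrees of $\pi$ be the $k$ masses multiplied by
  $\tau^{-4}$, and put $\lambda=\tau^4/R^\ast$. These degrees are integers not
  smaller than $\tau^{-3}$, and all data can be computed in polynomial time.
  For the arrangement $d=\tau^{-4}\mu$ we have
  $m_x(d,\lambda)=\tau^{-4}\mu_x(1+O(\tau^3))$ at every position. Since
  $R(\mu)\leq N+1$, monotonicity and homogeneity give
  \[
    \tau^4R(m(d,\lambda))=R(\mu)+O(N\tau^3).
  \]
  By Lemma~\ref{lem:string}, $\alpha(C(d))\leq\lambda$ if and only if the left
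  side is at least $R^\ast$. The error is smaller than the margin in
  \eqref{eq:gap}. By Proposition~\ref{prop:BL}, $\amin(\pi)\leq\lambda$ holds
  exactly when the instance of \textsc{Partition} is solvable.
\end{proof}


\section{Further Results}

One may also ask for the largest algebraic connectivity in $\mathcal T_\pi$.
Kolokolnikov \cite{Kolokolnikov} bounded it in terms of the order and the
maximum degree. Mosk-Aoyama \cite{Mosk} showed that it is NP-hard to maximize
the algebraic connectivity by adding a given number of edges to a given graph.
We show that the problem is hard when only the degrees are prescribed. Unlike
Theorem~\ref{thm:hard}, this holds for the long form.

\begin{thm}
  \label{thm:max}
  Given $\pi$ in long form and a rational number $\lambda$, it is NP-complete
  to decide whether some $T\in\mathcal T_\pi$ has $\alpha(T)\geq\lambda$.
\end{thm}
\begin{proof}
  The problem is in NP, since the inertia of $L(T)-\lambda I$ can be computed
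  in polynomial time. We reduce from \textsc{3-Partition}, which is
  NP-complete for unary input \cite{GJ}. Here integers $a_1,\dots,a_{3r}$ with
  $B/4<a_i<B/2$ and sum $rB$ have to be split into $r$ triples of sum $B$.

  Put $s=50B^2$, $h=10s+r$ and $\lambda=1/(s+\frac32)$. The non-pendant
  vertices are a \emph{hub} of degree $h$, then $h$ \emph{large} vertices, of
  which $h-r$ have degree $s$ and $r$ have degree $s-B$, and finally $3r$
  \emph{items} of degrees $a_i+1$. Then $n=1+hs$. Deleting the hub leaves $h$
  components, the \emph{branches}. A branch has $1+\sum(d_v-1)$ vertices,
  where the sum runs over its vertices.

  Suppose the instance is solvable. Join the hub to all large vertices, join
  each vertex of degree $s-B$ to the items of one triple, and complete the
  degrees with leaves. Every branch has $s$ vertices. Delete the row and the
  column of the hub from $L(T)-\lambda I$ and eliminate from the leaves
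  upwards, as in \cite{JT}. The pivot at $v$ is $1-\lambda\nu_v$, where
  \[
    \nu_v=1+\sum_{u\text{ child of }v}\frac{\nu_u}{1-\lambda\nu_u}.
  \]
  A leaf contributes at most $1+1/s$ to this sum. An item $u$ has
  $\nu_u\leq B$ and contributes at most $\nu_u+2B^2/s$. So a large vertex has
  $\nu_v\leq s+1+6B^2/s<1/\lambda$. All pivots are positive, and interlacing
  gives $\alpha(T)>\lambda$.

  Conversely, let $\alpha(T)\geq\lambda$, and suppose that some branch has
  $t\geq s+1$ vertices. Note that $t\leq n-h$. Let $f$ be equal to $t$ at the
  neighbor of the hub in this branch, to $t+1$ on the rest of the branch, and
  to $0$ elsewhere. Then
  \[
    \langle L(T)f,f\rangle\leq t^2+t-1,\qquad \sum f_v^2=t^3+2t^2-t-1,
  \]
  and $(\sum f_v)^2\leq t\sum f_v^2$. Therefore
  \[
    \frac1{\alpha(T)}
    \geq\frac{\sum f_v^2-(\sum f_v)^2/n}{\langle L(T)f,f\rangle}
    \geq\Bigl(1-\frac tn\Bigr)(t+0.9).
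  \]
  The right side is concave in $t$. It exceeds $s+1.7$ at $t=s+1$, since
  $n\geq10s^2$, and it is at least $h/2\geq5s$ at $t=n-h$. So
  $\alpha(T)<\lambda$, a contradiction.

  Hence every branch has exactly $s$ vertices. No branch contains two large
  vertices, since $2(s-B-1)>s-1$, so each contains exactly one. In the $r$
  branches with a vertex of degree $s-B$ the numbers $a_i$ of the items sum to
  $B$. These are the required triples.
\end{proof}

A graph with the degree sequence of a tree is either a tree or disconnected,
and in the second case its algebraic connectivity is zero. This gives the
following consequence.

\begin{cor}
  It is NP-hard to maximize the algebraic connectivity over all simple graphs
  with a given list of $n$ degrees.
\end{cor}


\end{document}
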